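\documentclass[10pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\FIM}{FIM}
\DeclareMathOperator{\FIS}{FIS}
\DeclareMathOperator{\Stab}{Stab}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\begin{document}

\begin{frontmatter}

\title{Free inverse semigroups: self-similar actions and generation by finite automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which free inverse semigroups and free inverse monoids are automaton semigroups: those of rank $1$ are, and those of higher rank are not. The negative result persists if partial automata are allowed. We also prove that in every finite rank they are self-similar and embed in inverse automaton monoids. Previously, only the free inverse monoid of rank $1$ was known to be an automaton semigroup. It follows that the class of inverse automaton semigroups is not closed under free products of inverse semigroups.
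\end{abstract}

\begin{keyword}
Automaton semigroup \sep Self-similar semigroup \sep Free inverse monoid \sep Munn tree
\MSC[2020] 20M35 \sep 20M18 \sep 68Q70
\end{keyword}

\end{frontmatter}

\section{Introduction}

The states of a finite Mealy automaton act on a rooted tree, and the semigroup they generate is called an automaton semigroup. Deciding whether a given semigroup arises in this way is usually difficult, and free objects have been the standard test cases; see the survey by Rodaro and W\"achter \cite{rw}. A free semigroup of finite rank is an automaton semigroup exactly when its rank is at least $2$ \cite[Propositions~4.1 and~4.3]{cain}. Free groups took much longer, and were dealt with by Glasner and Mozes \cite{gm}, Vorobets and Vorobets \cite{vv}, and Steinberg, Vorobets and Vorobets \cite{svv}. There are also general positive results on free products of semigroups \cite{bc,bww}.

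Inverse semigroups lie between groups and semigroups, and they too have a natural description by automata, namely partial invertible ones. These were studied by Nekrashevych \cite{nek} and by Olijnyk, Sushchansky and S{\l}upik \cite{oss}, who considered inverse semigroups generated by a subset of the states. The closest earlier work to ours is that of D'Angeli, Rodaro and W\"achter \cite{drw}. They proved that an inverse semigroup generated by a partial automaton is generated by an invertible one, and they obtained the free inverse monoid of rank $1$ from a variant of the adding machine \cite[Example~23]{drw}. As far as we know, the problem has remained open for every other free inverse monoid and for every free inverse semigroup. This paper settles all of these cases.

We begin with constructions. The free inverse semigroup of rank $1$ is an automaton semigroup (Theorem~\ref{thm:rankone}). Every free inverse monoid of finite rank embeds in an inverse automaton monoid (Theorem~\ref{thm:embed}). Every free inverse semigroup or monoid of finite rank is self-similar, that is, generated by an automaton with a finite alphabet and possibly infinitely many states (Theorem~\ref{thm:selfsim}).

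Our main result is that in rank at least $2$, finitely many states never suffice (Theorem~\ref{thm:main}). The dependence on the rank is therefore the reverse of that for free semigroups. The constructions show why the usual tests cannot prove this: any property that passes to finitely generated subsemigroups, such as residual finiteness or a bound on the complexity of the word problem, is ruled out by Theorem~\ref{thm:embed}, and any argument that ignores the number of states is ruled out by Theorem~\ref{thm:selfsim}.

The proof has two parts. An automaton for a free inverse monoid induces maps from the Cayley tree of the free group to itself. A growth argument shows that those coming from injective homomorphisms are quasi-isometries with uniform constants (Proposition~\ref{prop:qi}). We then choose two large Munn trees that differ in one edge. The quasi-isometries keep both trees too large to be distinguished by their action on a single symbol, and every other map erases the difference between them.

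\section{Preliminaries}

An \emph{automaton} $\A$ consists of a finite set $Q$ of states, a finite alphabet $B$, and a map sending each $(q,x)\in Q\times B$ to an output $x\cdot q\in B$ and a new state $q|_x\in Q$. States act on the right of $B^*$ by the rule
\begin{equation}\label{eq:action}
(xv)\cdot q=(x\cdot q)(v\cdot q|_x).
\end{equation}
These maps generate a semigroup $\Sigma(\A)$, and any semigroup isomorphic to some $\Sigma(\A)$ is an \emph{automaton semigroup}. Allowing $Q$ to be infinite gives the \emph{self-similar} semigroups. Allowing undefined transitions gives \emph{partial} automata, which generate semigroups of partial maps.

It is convenient to start from the semigroup. A \emph{transduction} from a semigroup $S$ to a semigroup $S'$ consists of a right action of $S$ on a finite set $B$, together with \emph{sections} $s|_x\in S'$, for $s\in S$ and $x\in B$, such that
\begin{equation}\label{eq:cocycle}
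(st)|_x=s|_x\;t|_{x\cdot s}.
\end{equation}
A transduction from $S$ to itself is a \emph{wreath recursion}. It extends to an action on $B^*$ by \eqref{eq:action}, and if we put $s|_{ux}=(s|_u)|_x$, then \eqref{eq:cocycle} holds for all words. The section of $s$ at the empty word is $s$. Wreath recursions on disjoint alphabets combine to give one on their union.

\begin{lemma}\label{lem:recursion}
A semigroup is self-similar if and only if it has a wreath recursion whose action on $B^*$ is faithful. It is an automaton semigroup if and only if this recursion can be chosen so that some finite generating set is closed under sections. In that case $\{s|_u : u\in B^*\}$ is finite for every element $s$.
\end{lemma}

\begin{proof}
In $\Sigma(\A)$, let $s|_x$ be the unique map satisfying \eqref{eq:action} with $s$ in place of $q$. Then \eqref{eq:cocycle} holds, so every section of a product of $k$ states is a product of $k$ states. Conversely, a generating set closed under sections can be used as a set of states.
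\end{proof}

For background on inverse semigroups, see \cite[Ch.~5]{howie}. Let $A$ be a finite non-empty set, let $A^\pm=A\cup A^{-1}$, and let $F$ be the free group on $A$. We identify elements of $F$ with reduced words, and write $|g|$ for length. Let $\Gamma$ be the Cayley tree of $F$, with metric $d(g,h)=|g^{-1}h|$.

By Munn's theorem \cite{munn}, the \emph{free inverse monoid} $\FIM(A)$ consists of the pairs $(T,g)$, where $T$ is a finite subtree of $\Gamma$ containing $1$ and $g$, with multiplication
\[
(T,g)(T',g')=(T\cup gT',\,gg').
\]
For $m=(T,g)$ we write $T(m)=T$ and $\sigma(m)=g$. A word over $A^\pm$ labels a walk in $\Gamma$ starting at $1$, and it represents the pair consisting of the subtree covered by this walk and its endpoint. The idempotents are the elements with $\sigma(m)=1$. For idempotents $t$ and $p$, we have $tp=p$ if and only if $T(t)\subseteq T(p)$. The \emph{free inverse semigroup} is $\FIS(A)=\FIM(A)\setminus\{1\}$, and $|A|$ is the \emph{rank}.

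\begin{lemma}\label{lem:extend}
Let $F$ act on a finite set $B$ by permutations, and let $N$ be an inverse monoid. Any choice of $a|_x\in N$, for $a\in A$ and $x\in B$, extends to a transduction from $\FIM(A)$ to $N$ with $1|_x=1$ and $a^{-1}|_{x\cdot a}=(a|_x)^{-1}$.
\end{lemma}

\begin{proof}
The wreath product $N^B\rtimes\operatorname{Sym}(B)$ is an inverse monoid, so the given map from $A$ into it extends to a homomorphism from $\FIM(A)$.
\end{proof}

\section{Rank one}

The adding machine halves Munn trees, but one of its states is the identity, which $\FIS(\{a\})$ does not contain. We avoid the identity by attaching an extra edge after each halving. The same construction also recovers the known result for the monoid \cite[Example~23]{drw}.

\begin{theorem}\label{thm:rankone}
The free inverse semigroup of rank $1$ is an automaton semigroup, as is the free inverse monoid of rank $1$.
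\end{theorem}

\begin{proof}
Let $M=\FIM(\{a\})$. Its elements have the form $m=([l,r],g)$, where $[l,r]$ is an interval of integers containing $0$ and $g$. Call $r-l$ the \emph{size} of $m$.

Let $a$ exchange the symbols $0$ and $1$. By Lemma~\ref{lem:extend}, there is a transduction from $M$ to $M$ whose sections $\rho_0(m)$ and $\rho_1(m)$ satisfy $\rho_0(a)=1$ and $\rho_1(a)=a$. Following a walk one step at a time shows that $\rho_i$ applies $k\mapsto\lfloor (k+i)/2\rfloor$ to each of $l$, $r$ and $g$. The map $\iota\colon([l,r],g)\mapsto([l,r+1],g)$ is an injective semigroup homomorphism from $M$ to $\FIS(\{a\})$. Hence $m|_i=\iota(\rho_i(m))$ defines a wreath recursion on $M$. Since $\lfloor k/2\rfloor+\lfloor(k+1)/2\rfloor=k$, the pair $(m|_0,m|_1)$ determines $m$.

If $m$ has size $s$, then its sections have size at most $\lceil s/2\rceil+1$. This is at most $3$ if $s\le3$, and less than $s$ otherwise. Let $Q$ be the finite set of elements of size at most $3$. Its complement is an ideal. Add to the alphabet a disjoint copy of the Rees quotient by this ideal, on which $M$ acts by right multiplication, and let every section at these new symbols be the idempotent $aa^{-1}$. Then $Q$ is a generating set closed under sections.

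Let $m\ne m'$. If either lies in $Q$, they act differently on the identity of the Rees quotient. Otherwise $m|_i\ne m'|_i$ for some $i\in\{0,1\}$, and these sections are smaller than $m$ and $m'$ respectively. By induction on size, $m$ and $m'$ act differently on some word. Thus the action is faithful.

No section at a symbol is the identity, so the recursion restricts to $\FIS(\{a\})$, with generating set $Q\setminus\{1\}$. Lemma~\ref{lem:recursion} gives both statements.
\end{proof}

\section{Self-similar actions in higher rank}

We first construct an automaton that tests whether a chosen edge belongs to a Munn tree. As in the constructions of Brough and Cain \cite{bc}, its alphabet consists of tuples of symbols together with some gates. The tuples specify a vertex, and a gate then tests an edge leaving that vertex.

\begin{theorem}\label{thm:embed}
Every free inverse monoid of finite rank embeds in an automaton semigroup that is an inverse monoid.
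\end{theorem}

\begin{proof}
Let $X=\{0,1\}^2$, and identify $X^\omega$ with the pairs of $2$-adic integers. Brunner and Sidki \cite{bs} showed that every matrix in $\mathrm{GL}_2(\Z)$ acts on these pairs as an automorphism of the tree $X^*$ with finitely many sections. Embed $F$ in $\mathrm{GL}_2(\Z)$, and let $H$ be the finite set of all sections of elements of $A$ at words in $X^*$. If $\xi$ is an irrational $2$-adic integer, then $\zeta=(1,\xi)\in X^\omega$ has trivial stabiliser in $F$.

Let $Q=H\times(A\cup\{\square\})$. We call the second component of a state its \emph{mark}. We define a wreath recursion on $\FIM(Q)$ with alphabet
\[
B=(X\times X)\cup\{\$_a : a\in A\}\cup\{\bot\}.
\]
On $X\times X$, apply Lemma~\ref{lem:extend} to
\[
(y,z)\cdot(h,c)=(y\cdot h,\,z),\qquad
(h,c)|_{(y,z)}=
\begin{cases}
(h|_y,\,c)&\text{if }y=z,\\
(h|_y,\,\square)&\text{otherwise.}
\end{cases}
\]
On the remaining symbols, let both $(h,c)$ and its inverse send $\$_c$ to $\bot$ if $c\in A$, and fix everything else. These maps are commuting idempotents, so they define an action of $\FIM(Q)$. Let all sections at these symbols be $1$.

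The set $Q^\pm\cup\{1\}$ is closed under sections. It is therefore the state set of an automaton $\A$, and $\Sigma(\A)$ is an inverse monoid, being a quotient of $\FIM(Q)$. Define $\theta\colon\FIM(A)\to\FIM(Q)$ by $\theta(a)=(a,a)$. We show that $\theta(m)$ and $\theta(m')$ act differently whenever $m\ne m'$.

For $y,z\in X^*$ of equal length, let $\langle y,z\rangle$ be the corresponding word over $X\times X$. Then $\langle y,z\rangle\cdot\theta(m)=\langle y\cdot\sigma(m),z\rangle$, which deals with the case $\sigma(m)\ne\sigma(m')$.

Now represent $m$ by a walk. The section $\theta(m)|_{\langle y,z\rangle}$ has one factor for each step. A step along the edge from $g$ to $ga$, where $a\in A$, contributes the state $(a,a)|_{\langle y\cdot g,z\rangle}$, and a step in the opposite direction contributes its inverse. This state has mark $a$ if $y\cdot g=z$, and mark $\square$ otherwise. Thus $\theta(m)$ changes the last symbol of $\langle y,z\rangle\$_a$ if and only if $T(m)$ contains an edge from some $g$ to $ga$ with $y\cdot g=z$.

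Suppose that $T(m)\ne T(m')$. We may assume that the edge from $g_0$ to $g_0a$ lies in $T(m)$ but not in $T(m')$. Choose a prefix $y$ of $\zeta$ so long that the words $y\cdot g$, for $g\in T(m)\cup T(m')$, are distinct. Then $\theta(m)$ changes the last symbol of $\langle y,y\cdot g_0\rangle\$_a$, and $\theta(m')$ does not.
\end{proof}

In rank at least $2$, elements of $\FIM(Q)$ can be encoded in $\FIS(A)$ and decoded again by a transduction. This makes the preceding action self-similar.

\begin{theorem}\label{thm:selfsim}
Every free inverse semigroup and every free inverse monoid of finite rank is self-similar.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:rankone}, we may assume that $A$ contains distinct elements $a$ and $b$. Let $M=\FIM(A)$, keep the notation of the previous proof, and write $Q=\{q_0,\ldots,q_{k-1}\}$.

Let $a$ act on $\Z/k\Z$ by adding $1$, and let the other generators act trivially. Lemma~\ref{lem:extend} gives a transduction from $M$ to $\FIM(Q)$, with sections $\rho_i(m)$, such that $\rho_i(b)=q_i$ and $\rho_i(c)=1$ for $c\in A\setminus\{b\}$.

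Put $e=aa^{-1}$. Then $eMe$ is an inverse monoid contained in $\FIS(A)$, so there is a homomorphism $\iota\colon\FIM(Q)\to eMe$ with $\iota(1)=e$ and $\iota(q_i)=ea^iba^{-i}e$. Its image fixes $0$. Hence $t\mapsto\rho_0(\iota(t))$ is an endomorphism of $\FIM(Q)$. It fixes $1$ and every $q_i$, so it is the identity map.

Define a wreath recursion on $M$ with alphabet $\{\#\}\cup(\Z/k\Z\times B)$ by
\begin{align*}
\#\cdot m&=\#, & m|_\#&=\iota(\theta(m)),\\
(i,x)\cdot m&=(i\cdot m,\;x\cdot\rho_i(m)), & m|_{(i,x)}&=\iota(\rho_i(m)|_x).
\end{align*}
The required identities follow from $\rho_i(mm')=\rho_i(m)\rho_{i\cdot m}(m')$ and the fact that $\iota$ and $\theta$ are homomorphisms. For $t\in\FIM(Q)$, the element $\iota(t)$ sends $(0,x)$ to $(0,x\cdot t)$ with section $\iota(t|_x)$. After reading $\#$, therefore, $m$ acts on $(\{0\}\times B)^*$ just as $\theta(m)$ acts on $B^*$. So the action is faithful. All sections at symbols lie in $\FIS(A)$, so the recursion restricts to a faithful one on $\FIS(A)$.
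\end{proof}

\section{Transductions of free groups}\label{sec:groups}

From now on, $|A|\ge2$. In this section we show that an injective transduction of $F$ that does not increase word length can decrease it only by a bounded amount. What matters later is that the bound does not depend on the alphabet. We first need two ways of building reduced words.

\begin{lemma}\label{lem:connect}
Let $N$ be a normal subgroup of finite index in $F$, and let $a,b\in A^\pm$. Every coset of $N$ contains arbitrarily long reduced words that begin with $a$ and end with $b$.
\end{lemma}

\begin{proof}
Let $k=|F/N|$, and let $t$ be a non-empty reduced word in the coset. Since $|A^\pm|\ge4$, there are letters $c$ and $c'$ such that $actc'b$ is reduced. Take the words $a^{jk}c^kt(c')^kb^k$ for $j\ge1$.
\end{proof}

\begin{lemma}\label{lem:universal}
Let $F$ act transitively on a finite set $O$, let $o\in O$, and let $w$ be a non-empty reduced word. There is a reduced word $z$ such that, for each $o'\in O$, the word $z$ has a prefix $z'w$ with $o'\cdot z'=o$.
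\end{lemma}

\begin{proof}
Write $O=\{o_1,\ldots,o_k\}$, and put $z=s_1ws_2w\cdots s_kw$. Applying Lemma~\ref{lem:connect} to the kernel of the action, choose the $s_i$ in turn so that no cancellation occurs and $o_i\cdot s_1w\cdots ws_i=o$.
\end{proof}

Let $P$ be a finite subset of $F$ with $A\subseteq P=P^{-1}$, and let $L$ be an integer with $|p|\le L$ for all $p\in P$. Write $\|g\|$ for word length with respect to $P$, so that $\|g\|\le|g|\le L\|g\|$. Let $\beta(r)$ be the number of elements with $\|g\|\le r$. Then $\beta(r)\ge3^r$ and $\beta(r+s)\le\beta(r)\beta(s)$. Moreover,
\begin{equation}\label{eq:cut}
\|g\|+\|h\|\le\|gh\|+L\qquad\text{whenever the word $gh$ is reduced.}
\end{equation}
Indeed, a shortest expression for $gh$ over $P$ gives a walk in $\Gamma$ from $1$ to $gh$. This walk passes through $g$, and the factor during which it does so can be replaced by at most $L$ letters of $A^\pm$.

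The next lemma is a weak form of the familiar principle that forbidding a subword lowers growth; compare \cite{gh}. We prove it by the usual insertion argument.

\begin{lemma}\label{lem:rare}
Let $z$ be a non-empty reduced word and let $k\ge1$. Let $D(r)$ be the number of $g\in F$ with $\|g\|\le r$ that do not contain $k$ pairwise disjoint occurrences of $z$. Then $D(r)/\beta(r)\to0$ as $r\to\infty$.
\end{lemma}

\begin{proof}
Let $\ell=|z|$. A word $g$ counted by $D(r)$ has fewer than $k\ell$ occurrences of $z$, since distinct occurrences whose positions are congruent modulo $\ell$ are disjoint.

Fix $j\ge1$, and suppose that $|g|\ge j$. For $1\le i\le j$, split $g$ as $g_1g_2$ with $|g_1|=i$, and choose letters $a$ and $b$ such that $h=g_1azbg_2$ is reduced. By \eqref{eq:cut}, $\|h\|\le r+L+\ell+2$. At most $2\ell+1$ occurrences of $z$ in $h$ meet the inserted block, so $h$ has at most $(k+2)\ell$ occurrences in total. The pair $(g,i)$ can be recovered from $h$ and one of these occurrences. If $n_j$ is the number of reduced words shorter than $j$, it follows that
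\[
j\,(D(r)-n_j)\le(k+2)\,\ell\,\beta(L+\ell+2)\,\beta(r).
\]
Divide by $j\beta(r)$, let $r\to\infty$, and then let $j\to\infty$.
\end{proof}

\begin{proposition}\label{prop:qi}
Let $F$ act transitively on a finite set $O$, and consider a transduction from $F$ to $F$ over $O$ under which $P$ is closed under sections. Let $o\in O$, and suppose that the homomorphism $\varphi\colon\Stab(o)\to F$ given by $g\mapsto g|_o$ is injective. Then:
\begin{enumerate}
\item[(i)] $\bigl\|g|_o\bigr\|\ge\|g\|-2L$ for every $g\in F$;
\item[(ii)] every reduced word is a prefix of $g|_o$ for some $g\in F$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $f(g)=g|_o$. By the hypothesis on $P$, taking a section never increases $\|\cdot\|$. If $o\cdot g=o\cdot h$, then $f(h)=\varphi(hg^{-1})f(g)$. Since $\varphi$ is injective, every fibre of $f$ has at most $|O|$ elements.

(i) Suppose that $\|f(w)\|\le\|w\|-2L-1$ for some $w$. Choose $z$ for $o$ and $w$ by Lemma~\ref{lem:universal}, and choose $k$ with $3^k>2|O|$. If $g$ contains $k$ disjoint occurrences of $z$, then it has a factorisation $g=g_0wg_1\cdots wg_k$ without cancellation in which the prefix preceding each displayed $w$ fixes $o$. Hence $f(g)$ is a product of $k$ copies of $f(w)$ and one section of each $g_i$. Applying \eqref{eq:cut} at the $2k$ cuts gives
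\[
\|f(g)\|\le\sum_{i=0}^k\|g_i\|+k(\|w\|-2L-1)\le\|g\|-k.
\]
Thus $\beta(r)-D(r)\le|O|\,\beta(r-k)$. By Lemma~\ref{lem:rare}, $\beta(r)\le2|O|\,\beta(r-k)$ for all large $r$. This contradicts $\beta(r)\ge3^r$.

(ii) The image $J$ of $\varphi$ is finitely generated. Its Stallings graph \cite{stallings} is a finite connected graph on whose vertices each $a\in A$ acts as a partial permutation, and $J$ is the set of reduced labels of closed walks at a base vertex.

Suppose that $J$ has infinite index. Then some $a\in A$ is undefined at some vertex $v$. Extend the partial permutations to permutations, and apply Lemma~\ref{lem:universal} to $v$ and the word $a$. The resulting word $z$ labels no walk in the original graph, so it occurs in no element of $J$. Now $f(F)$ is a union of finitely many cosets $Jt$, and a reduced word in $Jt$ has at most $|t|$ disjoint occurrences of $z$. For a sufficiently large $k$, therefore, $\beta(r)\le|O|\,D(r)$ for all $r$. This contradicts Lemma~\ref{lem:rare}.

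So $J$ contains a normal subgroup of finite index in $F$. By Lemma~\ref{lem:connect}, every reduced word is a prefix of an element of that subgroup.
\end{proof}

\section{Free inverse semigroups that are not automaton semigroups}

We now return to inverse semigroups. Working with an adjoined zero requires little extra effort and lets us treat partial automata at the same time.

\begin{theorem}\label{thm:main}
Let $|A|\ge2$. Neither $\FIS(A)$ nor $\FIM(A)$ is an automaton semigroup, and neither is generated by a finite partial automaton.
\end{theorem}

\begin{proof}
Let $M=\FIM(A)$. Adjoining a zero or an identity to an automaton semigroup gives an automaton semigroup \cite[Section~5]{cain}, and if $S$ is generated by a finite partial automaton, then $S^0$ is an automaton semigroup \cite[Section~3]{drw}. It therefore suffices to rule out $M^0$.

Suppose that $M^0=\Sigma(\A)$, where $\A$ has alphabet $B$. We will find distinct idempotents $e,e'\in M$ with the same action on $B^*$.

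\medskip\noindent\emph{Step 1: classifying the symbols.}
The transformations of $B$ induced by $M$ form a finite inverse monoid, whose minimal ideal $K$ is a group. Choose an idempotent $e_0\in M$ inducing the identity of $K$, and put $B_0=B\cdot e_0=B\cdot K$. This set is invariant under $M$, and every element of $Me_0M$ maps $B$ into it. If $p\in M$ is idempotent, then $e_0p$ also induces the identity of $K$, so $p$ fixes $B_0$ pointwise. Hence $M$ acts on $B_0$ by permutations, through $\sigma\colon M\to F$.

Call $x\in B_0$ \emph{dead} if $m_x|_x=0$ for some $m_x\in M$. By \eqref{eq:cocycle}, if $x\cdot m$ is dead then so is $x$. The dead symbols therefore form a union of $F$-orbits. Let $Y$ be the set of symbols in $B_0$ that are not dead.

By induction on the length of $u\in Y^*$, we have $u\cdot m\in Y^*$ and $m|_u\in M$ for all $m\in M$, and each idempotent of $M$ fixes $u$ and has an idempotent section there. If $\sigma(m)=\sigma(m')$, then $pm=pm'$ for some idempotent $p$. It follows that $F$ acts on $Y^*$, and that
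\[
f_u(\sigma(m))=\sigma(m|_u)
\]
defines maps $f_u\colon F\to F$ satisfying $f_u(gh)=f_u(g)f_{u\cdot g}(h)$.

Let $\varphi_u$ be the restriction of $f_u$ to $\Stab(u)$, which is a homomorphism. Let $I$ be the set of $x\in Y$ for which $\varphi_x$ is injective. For $h\in\Stab(x)$ we have $\varphi_{x\cdot g}(g^{-1}hg)=f_x(g)^{-1}\varphi_x(h)f_x(g)$. Thus $I$, and hence $I^*$, is invariant under $F$. Since $\varphi_{ux}(g)=\varphi_x(\varphi_u(g))$, the map $\varphi_u$ is injective for every $u\in I^*$.

\medskip\noindent\emph{Step 2: large idempotents.}
Choose $r_0\ge1$ such that $T(e_0)$ and all the trees $T(m_x)$, for dead $x$, lie within distance $r_0$ of $1$. Call an idempotent $p\in M$ \emph{large} if $T(p)$ contains a ball of $\Gamma$ of radius $r_0$.

Let $g$ be the centre of such a ball, and let $\hat g\in M$ be the element represented by the reduced word $g$. If $m$ is $e_0$ or one of the $m_x$, then the tree of the idempotent $\hat gmm^{-1}\hat g^{-1}$ is contained in $T(p)$, so $p=\hat gmm^{-1}\hat g^{-1}p$. Taking $m=e_0$ and $m=m_{x\cdot g}$ respectively gives the following facts about large $p$.
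\begin{enumerate}
\item[(a)] There is an idempotent $t$ with $T(t)\subseteq T(p)$ and $B\cdot t\subseteq B_0$.
\item[(b)] We have $p|_x=0$ for every dead symbol $x$.
\end{enumerate}

\noindent\emph{Step 3: Munn trees of sections.}
By Lemma~\ref{lem:recursion}, there is an integer $L$ such that $T(a|_u)$ lies within distance $L$ of $1$ for all $a\in A^\pm$ and $u\in Y^*$. The set
\[
P=\{f_u(a) : a\in A^\pm,\ u\in Y^*\}
\]
contains $A$, is closed under inverses and under every $f_u$, and consists of words of length at most $L$. We may therefore apply Proposition~\ref{prop:qi} to the orbit of any word in $I^*$. Since $f_u(g)^{-1}f_u(h)=f_{u\cdot g}(g^{-1}h)$, part~(i) gives
\begin{equation}\label{eq:qi}
d(g,h)\le L\bigl(d(f_u(g),f_u(h))+2L\bigr)\qquad(u\in I^*,\ g,h\in F).
\end{equation}

For $u\in Y^*$ and an edge $\varepsilon$ of $\Gamma$ with ends $g$ and $ga$, define
\[
\Phi_u(\varepsilon)=f_u(g)\,T(a|_{u\cdot g})\;\cup\;f_u(ga)\,T(a^{-1}|_{u\cdot ga}).
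\]
This subtree contains $f_u(g)$ and $f_u(ga)$, and lies within distance $2L$ of each. For any subtree $T$ of $\Gamma$, let $\Phi_u(T)$ be the union of $\Phi_u(\varepsilon)$ over the edges of $T$. It is connected if $T$ has an edge, and empty otherwise. A closed walk in a tree crosses each of its edges in both directions, so \eqref{eq:cocycle} gives
\begin{equation}\label{eq:tree}
T(p|_u)=\Phi_u(T(p))\qquad\text{for every idempotent $p\in M\setminus\{1\}$.}
\end{equation}
If $x\in Y$ and $\kappa\in\ker\varphi_x$, then $x\cdot\kappa g=x\cdot g$ and $f_x(\kappa g)=f_x(g)$ for all $g$. Therefore
\begin{equation}\label{eq:kernel}
\Phi_x(\kappa T)=\Phi_x(T).
\end{equation}

\medskip\noindent\emph{Step 4: the image of half of $\Gamma$.}
Fix distinct $a,b\in A$. Let $\Gamma^+$ be the subtree spanned by $1$ and the words beginning with $a$. Let $\Gamma^-$ be the subtree spanned by the words not beginning with $a$. Every edge of $\Gamma$ lies in exactly one of them. Let $T_R$ be the part of $\Gamma^-$ within distance $R$ of $1$.

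Put $k=4L^2+1$. For $u\in I^*$, let $w_u=f_u(b^k)$, so that $|w_u|\le kL$. If $w_u$ belonged to $\Phi_u(\Gamma^+)$, it would lie within $2L$ of $f_u(h)$ for some vertex $h$ of $\Gamma^+$. Then \eqref{eq:qi} would give $d(b^k,h)\le4L^2$, whereas $d(b^k,h)\ge k$. So $w_u\notin\Phi_u(\Gamma^+)$. As $\Phi_u(\Gamma^+)$ is connected and contains $1$, the word $w_u$ is non-empty, and no word with prefix $w_u$ lies in $\Phi_u(\Gamma^+)$.

On the other hand, $\Phi_u(\Gamma)$ is connected and contains $f_u(F)$, so it equals $\Gamma$ by Proposition~\ref{prop:qi}(ii). Every reduced word $y$ with prefix $w_u$ thus lies in $\Phi_u(\varepsilon)$ for some edge $\varepsilon$ of $\Gamma^-$. By \eqref{eq:qi}, both ends of $\varepsilon$ have length at most $L(|y|+4L)$. We have proved the following.
\begin{enumerate}
\item[(c)] If $R\ge L(r+4L)$, then for every $u\in I^*$ the tree $\Phi_u(T_R)$ contains all reduced words of length at most $r$ with prefix $w_u$.
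\end{enumerate}

\noindent\emph{Step 5: choosing the idempotents.}
Let $x\in Y\setminus I$, and let $w$ be a non-empty reduced word of length at most $kL$. Take $\kappa_0\in\ker\varphi_x\setminus\{1\}$. By Lemma~\ref{lem:connect}, there is a reduced word $h\in\Stab(x)$ with prefix $w$ such that $|h|\ge|w|+2L$ and $h\kappa_0h^{-1}$ is reduced. Put $\kappa_{w,x}=h\kappa_0h^{-1}$. This element lies in $\ker\varphi_x$, and every vertex within distance $2L$ of it has prefix $w$.

There are finitely many pairs $(w,x)$. Choose $r\ge kL+2r_0$ such that $r\ge|\kappa_{w,x}|+2L$ for all of them, and put $R=L(r+4L)$. Let $\varepsilon_0$ be the edge joining $1$ to $a$, and define
\[
e=(T_R,1),\qquad e'=(T_R\cup\varepsilon_0,1).
\]
We claim that the following hold for every $u\in I^*$.
\begin{enumerate}
\item[(d)] Both $e|_u$ and $e'|_u$ are large, and $T(e|_u)\subseteq T(e'|_u)$.
\item[(e)] We have $e|_{ux}=e'|_{ux}$ for every $x\in Y\setminus I$.
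\end{enumerate}
By \eqref{eq:tree},
\[
T(e|_u)=\Phi_u(T_R),\qquad T(e'|_u)=\Phi_u(T_R)\cup\Phi_u(\varepsilon_0).
\]
Extend $w_u$ by $r_0$ letters to a reduced word. By (c), the ball of radius $r_0$ about this word lies in $\Phi_u(T_R)$, which proves (d).

For (e), let $\kappa=\kappa_{w_u,x}$. The tree $\kappa\Phi_u(\varepsilon_0)$ lies within distance $2L$ of $\kappa$, so by (c) it is contained in $\Phi_u(T_R)$. Hence \eqref{eq:kernel} gives
\[
\Phi_x(\Phi_u(\varepsilon_0))=\Phi_x(\kappa\Phi_u(\varepsilon_0))\subseteq\Phi_x(\Phi_u(T_R)).
\]
Applying \eqref{eq:tree} to $e|_u$ and $e'|_u$, we see that the idempotents $e|_{ux}$ and $e'|_{ux}$ have the same Munn tree. This proves (e).

\medskip\noindent\emph{Step 6: comparing the actions.}
We show by induction on the length of $v\in B^*$ that $v\cdot e|_u=v\cdot e'|_u$ for all $u\in I^*$. This is clear if $v$ is empty. Otherwise, by (a) and (d), there is an idempotent $t$ with $t\,e|_u=e|_u$, $t\,e'|_u=e'|_u$ and $B\cdot t\subseteq B_0$. Replacing $v$ by $v\cdot t$, we may assume that $v=xv'$ with $x\in B_0$.

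Both $e|_u$ and $e'|_u$ fix $x$, so it remains to compare the actions of $e|_{ux}$ and $e'|_{ux}$ on $v'$. If $x$ is dead, then both sections are $0$, by (b) and (d). If $x\in Y\setminus I$, then they are equal, by (e). If $x\in I$, then they agree on $v'$ by the induction hypothesis.

Taking $u$ to be the empty word shows that $e$ and $e'$ have the same action on $B^*$. Since $e\ne e'$, this contradicts $M^0=\Sigma(\A)$.
\end{proof}

Automaton semigroups are finitely generated, so Theorems~\ref{thm:rankone} and~\ref{thm:main} complete the classification.

\begin{corollary}
A free inverse semigroup or monoid of positive rank is an automaton semigroup if and only if its rank is $1$.
\end{corollary}

The semigroup free product of two inverse automaton semigroups is always an automaton semigroup, because both factors contain idempotents \cite[Theorem~3]{bc}. In the category of inverse semigroups, however, the free product of $\FIS(\{a\})$ and $\FIS(\{b\})$ is $\FIS(\{a,b\})$, and similarly for monoids.

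\begin{corollary}
The class of inverse automaton semigroups is not closed under free products of inverse semigroups. The same holds for inverse automaton monoids and free products of inverse monoids.
\end{corollary}

Replacing the subtrees of $\Gamma$ by the finite connected subgraphs of another Cayley graph gives the expansions of Margolis and Meakin \cite{mm}. Our results decide when the expansion of a free group with respect to a basis is an automaton semigroup, but Step~4 above depends on $\Gamma$ being a tree.

\begin{question}
For which groups and finite generating sets is the Margolis--Meakin expansion an automaton semigroup?
\end{question}

\begin{thebibliography}{99}

\bibitem{bc} T.~Brough and A.~J. Cain, Automaton semigroups: new constructions results and examples of non-automaton semigroups, \emph{Theoret. Comput. Sci.} 674 (2017), 1--15.

\bibitem{bww} T.~Brough, J.~Ph. W\"achter and J.~Welker, Preserving self-similarity in free products of semigroups, arXiv:2003.12810.

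\bibitem{bs} A.~M. Brunner and S.~Sidki, The generation of $\mathrm{GL}(n,\Z)$ by finite state automata, \emph{Internat. J. Algebra Comput.} 8 (1998), 127--139.

\bibitem{cain} A.~J. Cain, Automaton semigroups, \emph{Theoret. Comput. Sci.} 410 (2009), 5022--5038.

\bibitem{drw} D.~D'Angeli, E.~Rodaro and J.~Ph. W\"achter, On the structure theory of partial automaton semigroups, \emph{Semigroup Forum} 101 (2020), 51--76; arXiv:1811.09420.

\bibitem{gm} Y.~Glasner and S.~Mozes, Automata and square complexes, \emph{Geom. Dedicata} 111 (2005), 43--64.

\bibitem{gh} R.~Grigorchuk and P.~de~la Harpe, On problems related to growth, entropy, and spectrum in group theory, \emph{J. Dynam. Control Systems} 3 (1997), 51--89.

\bibitem{howie} J.~M. Howie, \emph{Fundamentals of Semigroup Theory}, Oxford University Press, 1995.

\bibitem{mm} S.~W. Margolis and J.~C. Meakin, $E$-unitary inverse monoids and the Cayley graph of a group presentation, \emph{J. Pure Appl. Algebra} 58 (1989), 45--76.

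\bibitem{munn} W.~D. Munn, Free inverse semigroups, \emph{Proc. London Math. Soc.} (3) 29 (1974), 385--404.

\bibitem{nek} V.~Nekrashevych, Self-similar inverse semigroups and Smale spaces, \emph{Internat. J. Algebra Comput.} 16 (2006), 849--874.

\bibitem{oss} A.~S. Olijnyk, V.~I. Sushchansky and J.~K. S{\l}upik, Inverse semigroups of partial automaton permutations, \emph{Internat. J. Algebra Comput.} 20 (2010), 923--952.

\bibitem{rw} E.~Rodaro and J.~Ph. W\"achter, The self-similarity of free semigroups and groups, arXiv:2205.10248.

\bibitem{stallings} J.~R. Stallings, Topology of finite graphs, \emph{Invent. Math.} 71 (1983), 551--565.

\bibitem{svv} B.~Steinberg, M.~Vorobets and Y.~Vorobets, Automata over a binary alphabet generating free groups of even rank, \emph{Internat. J. Algebra Comput.} 21 (2011), 329--354.

\bibitem{vv} M.~Vorobets and Y.~Vorobets, On a free group of transformations defined by an automaton, \emph{Geom. Dedicata} 124 (2007), 237--249.

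\end{thebibliography}

\end{document}
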